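\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\PP{{\mathbf P}}
\def\GG{{\mathbf G}}
\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\I{\mathcal{I}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\mm{\overline{\mathcal{M}}}
\def\sbar{\overline{\mathcal{S}}}
\def\kk{\overline{\mathcal{K}}}
\def\Sym{\mathrm{Sym}}
\def\Pic{\mathrm{Pic}}
\def\disc{\mathrm{disc}}

\begin{document}
\title[The odd spin moduli space: a short proof]{The Kodaira dimension of the odd spin moduli space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
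\maketitle

An odd theta-characteristic $\eta$ on a general complex curve $C$ of genus $g$ has a unique effective divisor $d$, and $2d$ is a hyperplane section of the canonical model of $C$. The pairs $[C,\eta]$ form an irreducible variety $\cS_g^-$, which Cornalba \cite{C} compactified to a finite cover $\pi:\sbar_g^-\rightarrow \mm_g$. The purpose of this paper is to give a short proof of the following classification, due to Farkas and Verra \cite{FV1}.

\begin{theorem}\label{main}
The space $\sbar_g^-$ is uniruled for $2\leq g\leq 11$ and of general type for $g\geq 12$.
\end{theorem}

In \cite{FV1} the second assertion is derived from the classes of two divisors. The first is the locus in $\sbar_g^-$ where $d$ is not reduced. Its class is found using limit linear series and Scorza curves; Basok \cite{B} later obtained it from the Bergman tau function. The second is a divisor on $\mm_{12}$ of slope less than $6+\frac{12}{13}=\frac{90}{13}$, and this is the hardest part of the proof. Two such divisors are given in \cite{FV1}. One requires a long calculation on threefolds of limit linear series, as well as Teixidor's Petri theorem in rank two. The other, studied in detail by Farkas and Rim\'anyi \cite{FR}, requires push-forward formulas proved with limit linear series, as well as a computer verification.

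We keep the strategy of \cite{FV1}, but use neither limit linear series nor a computer. Only the two statements below are needed. Divisor classes have rational coefficients, and \emph{effective} means represented by an effective $\mathbb Q$-divisor. The standard classes $\lambda,\delta_i$ on $\mm_g$ and their pull-backs are denoted by the same symbols. We set $\delta':=\sum_{i\geq 1}\delta_i$ and write $\delta_0=\alpha_0+2\beta_0$ on $\sbar_g^-$, where $\beta_0$ is the class of the ramification divisor of $\pi$.

\begin{theorem}\label{zeta}
For $g\geq 3$, the class $\zeta_g:=(g+8)\lambda-\frac{g+2}{4}\alpha_0-2\beta_0$ is effective on $\sbar_g^-$.
\end{theorem}

This is one application of Grothendieck--Riemann--Roch. The corresponding calculation over smooth curves appears in \cite{FV1} as a check on the coefficient of $\lambda$. We observe that it works over irreducible nodal curves too, and that nothing has to be computed on the rest of the boundary.

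\begin{theorem}\label{twelve}
The class $s\lambda-\delta_0-3\delta'$ is effective on $\mm_{12}$ for some $s<\frac{90}{13}$.
\end{theorem}

We use the divisor of \cite{FR}, which consists of curves of degree $15$ in $\PP^5$ lying on a singular intersection of two quadrics. Two observations make the proof short. First, the class of this divisor is not needed. The bound $\frac{90}{13}$ says exactly that it is negative on a pencil of curves on a $K3$ surface, cf.\ \cite{FP}. The linear series $\mathfrak g^5_{15}$ on the hyperplane sections of that surface are parameterized by the Grassmannian $G(2,8)$, and there the sign is that of
$$30\cdot 6-190=-10.$$
Second, to see that the locus is a divisor we start with a curve lying on \emph{too many} quadrics, namely on a smooth intersection of three. A dimension count shows that a general pencil in this net deforms to the full system of quadrics through a nearby curve.

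\vskip 4pt

Let us deduce that $\sbar_g^-$ is of general type for $g\geq 12$. Ludwig \cite{Lu} proved that for $g\geq 4$, pluricanonical forms on the smooth locus of $\sbar_g^-$ extend to a desingularization. Hence it suffices to show that the canonical class is big. By \cite{HM}, \cite{C} it equals
\begin{equation}\label{can}
K_{\sbar_g^-}=\pi^*K_{\mm_g}+\beta_0=13\lambda-2\alpha_0-3\beta_0-2\delta'-\delta_1.
\end{equation}
The statement of Theorem \ref{twelve} also holds on $\mm_g$ for all $g\geq 13$, by \cite[Theorems 1 and 2]{EH}. Indeed, for odd $g$ the Brill--Noether class
$$(g+3)\lambda-\frac{g+1}{6}\delta_0-\sum_{i\geq 1} i(g-i)\delta_i$$
is effective, and we take $s=6+\frac{12}{g+1}$. For $g=2k-2\geq 14$ the Petri class
$$(6k^2+k-6)\lambda-k(k-1)\delta_0-\sum_{i\geq 1}f_i\delta_i, \qquad f_i\geq f_1=(2k-3)(3k-2),$$
is effective, and we take $s=6+\frac{7k-6}{k(k-1)}\leq 6+\frac{25}{28}$. Now for any $g\geq 12$ set $y:=\frac{3g-10}{2g-4}>1$. Comparing coefficients in (\ref{can}) gives
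$$K_{\sbar_g^-}=\mu\lambda+\frac{2}{g-2}\,\zeta_g+y\,(s\lambda-\delta_0-3\delta')+\bigl((3y-2)\delta'-\delta_1\bigr),$$
where
$$\mu=\frac{8(g-12)}{13(g-2)}+y\Bigl(\frac{90}{13}-s\Bigr)>0.$$
The class $\lambda$ is big and the other three summands are effective, so $K_{\sbar_g^-}$ is big.

\vskip 4pt

For $g\leq 11$ we use the theta pencils introduced in \cite{FV1}. In genus $10$ they cover only a divisor, and \cite{FV1} passes to nodal curves on $K3$ surfaces of genus $11$. We stay in genus $10$ and show that the canonical class is not pseudo-effective; arguments of this type are applied to $\mm_{g,n}$ in \cite{FV2}. The separate unirationality results for $g\leq 8$ in \cite{FV1} and for $g=9$ in \cite{FV3} are not discussed here.

Section 1 collects the standard facts that we use. In Section 2 we prove the first assertion of Theorem \ref{main}. Theorems \ref{zeta} and \ref{twelve} are proved in Sections 3 and 4. These last three sections are independent of one another, and no result of \cite{FV1} or \cite{FR} is assumed.

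\section{Stable spin curves and $K3$ sections}

\subsection{The boundary.}\label{bd}
We refer to \cite{C} for this subsection and the next. The variety $\sbar_g^-$ is projective with finite quotient singularities. Over $\Delta_i$ with $1\leq i\leq [g/2]$, a general point consists of two smooth pointed curves of genera $i$ and $g-i$ with theta-characteristics of opposite parity. The genera and parities determine the boundary component. Over $\Delta_0$ there are two divisors $A_0$ and $B_0$, of classes $\alpha_0$ and $\beta_0$. A general point of $A_0$ is an irreducible one-nodal curve with an invertible square root of its dualizing sheaf. A general point of $B_0$ is a curve $C\cup \PP^1$, where $C$ is smooth of genus $g-1$ and meets the \emph{exceptional component} $\PP^1$ in two points. Here $\eta_{|C}$ is an odd theta-characteristic and $\eta_{|\PP^1}=\OO(1)$. Every point of $B_0$ has an exceptional component.

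For $g\geq 3$, a general point of $\cM_g$ lies on a complete curve in $\cM_g$, on which $\lambda$ has positive degree. Hence an effective class on $\mm_g$ has non-negative $\lambda$-coefficient.

\subsection{The universal spin curve.}\label{univ}
Let $\mathbf S$ be the smooth stack of odd spin curves whose stable model is irreducible with at most one node. It carries a universal curve $f:\cC\rightarrow \mathbf S$ with smooth total space, obtained by resolving the singularities $uv=\tau^2$ of the stable model over $B_0=\{\tau=0\}$. The exceptional divisor $E\subset \cC$ is a family of $(-2)$-curves over $B_0$, and the universal spin bundle satisfies $\eta^{\otimes 2}=\omega_f(-E)$. Writing $\omega:=c_1(\omega_f)$ and using Mumford's relation, we have
\begin{equation}\label{push}
f_*(\omega^2)=12\lambda-\alpha_0-2\beta_0,\qquad f_*(\omega\cdot E)=0,\qquad f_*(E^2)=-2\beta_0.
\end{equation}

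\subsection{Curves on $K3$ surfaces.}\label{k3}
Let $X$ be a $K3$ surface with $\Pic(X)=\mathbb Z H$, where $H$ is ample and $H^2=2g-2\geq 4$. Then $H$ is very ample and all curves in $|H|\cong \PP^g$ are integral. We use the following facts.

\begin{itemize}
\item[(a)] The locus $\Sigma\subset |H|$ of curves that are neither smooth nor one-nodal has codimension at least $2$. On a line disjoint from $\Sigma$, the classes $\lambda$ and $\delta_0$ have degrees $g+1$ and $6g+18$, and $\delta_i$ has degree $0$ for $i\geq 1$, see \cite[Lemma 2.1]{FP}.
\item[(b)] A general $C\in |H|$ satisfies the Petri condition \cite{La}. In particular, $h^0(C,\eta)=1$ for every odd theta-characteristic $\eta$ on $C$.
\item[(c)] As $X$ varies, the smooth curves in $|H|$ are dense in $\cM_g$ when $g\leq 9$ or $g=11$, see \cite{M2}, \cite{MM}. For $g=10$ they are dense in an irreducible divisor $\kk\subset\mm_{10}$ of class $7\lambda-\delta_0-\sum_{i\geq 1}b_i\delta_i$, see \cite{CU}, \cite{FP}.
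\end{itemize}

\section{Theta pencils and uniruledness}

Let $(X,H)$ be as in \ref{k3}. Suppose $C\in |H|$ is smooth and $\OO_C(d)$ is a theta-characteristic with $d\geq 0$ and $h^0(C,\OO_C(d))=1$. Then $d$ imposes $g-1$ independent conditions on $|H|$. The pencil $P_d:=|\I_{d/X}(H)|$ has base scheme $2d\subset C$ and is called a \emph{theta pencil}. On each smooth member, $d$ defines an odd theta-characteristic, so we obtain a morphism $P_d\rightarrow \sbar_g^-$ whose image contains $[C,\OO_C(d)]$. Since the base scheme is curvilinear and nowhere reduced, for each point of $d$ exactly one member of $P_d$ is singular at that point.

\begin{proposition}\label{pencil}
For a general $C\in |H|$ and every odd theta-characteristic $\OO_C(d)$ on it, the divisor $d$ is reduced and $P_d\cap \Sigma=\emptyset$.
\end{proposition}

\begin{proof}
Over an \'etale cover $T$ of a dense open subset of $|H|$, we can write the divisor in question on $C_t$ as $d_t=\sum_{i=1}^k m_ix_i(t)$, with distinct points $x_i(t)$ and constant $m_i>0$. All the cycles $2d_t$ are rationally equivalent on $X$ to $H^2$. By Mumford's theorem \cite{Mu}, this implies $\sum m_i\,x_i^*\varpi=0$, where $\varpi$ is the holomorphic $2$-form of $X$. Thus the image of $T\rightarrow X^k$ is isotropic for a symplectic form, and the fibres have dimension at least $g-k$. Fix $(C,d)\in T$, with $d=\sum m_ix_i$. The fibre through this point lies over the linear system $\Lambda$ of curves through $x_1,\ldots,x_k$, which has dimension exactly $g-k$. Therefore $d_t=\sum m_ix_i$ for all $C_t\in\Lambda$ close to $C$.

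Suppose $m_1\geq 2$. Regard $d':=d-x_1\subset C$ as a subscheme of $X$. Then the net $N:=|\I_{d'/X}(H)|$ is contained in $\Lambda$. Let $C'\in P_d$ be the member singular at $x_1$. Choose coordinates $u,v$ at $x_1$ with $C=\{v=0\}$, and put $\mathfrak m:=(u,v)$. The local equation of $C'$ lies in
$$(v,u^{2m_1})\cap \mathfrak m^2\subset \mathfrak m\cdot(v,u^{m_1-1})=\mathfrak m\cdot\I_{d'/X}.$$
For $C_t\in N$ close to $C$, the ideal of $d_t\subset C_t$ in $X$ has colength one in $\I_{d'/X}$, so it contains $\mathfrak m\cdot \I_{d'/X}$. Hence $C'\in P_{d_t}$, and $C_t$ meets $C'$ only at $x_1,\ldots,x_k$. This is absurd, because $N$ cuts out a pencil on the integral curve $C'$. So $d$ is reduced.

Next we claim that each curve $C'\in |H|$ lies on only finitely many theta pencils $P_d$ with $d$ reduced. Otherwise there is a holomorphic one-parameter family of them. It is given by sections $s_t\in H^0(C',\OO_{C'}(H))$ with $[s_t]$ non-constant, where $s_t$ spans the space of sections vanishing at the base points $x_1(t),\ldots,x_{g-1}(t)$. After shrinking the parameter disc, each $x_i(t)$ is either constant, or a smooth point of $C'$ at which $s_t$ has a double zero. In both cases $\partial s_t/\partial t$ vanishes at $x_i(t)$. Thus $\partial s_t/\partial t$ is proportional to $s_t$, a contradiction.

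By the claim, those of these pencils that meet $\Sigma$ depend on at most $g-2$ parameters. Their union therefore misses a general point of $|H|$.
\end{proof}

\begin{corollary}\label{neg}
For $P=P_d$ as in Proposition \ref{pencil}, one has $P\cdot K_{\sbar_g^-}\leq 2g-24$.
\end{corollary}

\begin{proof}
On a member of $P$ that is smooth along $d$, the spin structure is the line bundle $\OO(d)$, so the corresponding point is not in $B_0$. There remain $g-1$ members, each having its only node at a point of $d$. Near such a node the family is given by $q(u,v)+tv=0$, where $q=0$ is the nodal curve and $q(u,0)$ has order $2$. This is an ordinary double point of the total space. It contributes $2$ to $P\cdot\delta_0=P\cdot(\alpha_0+2\beta_0)$, hence at most $1$ to $P\cdot \beta_0$. By (\ref{can}) and \ref{k3}(a),
$$P\cdot K_{\sbar_g^-}\leq 13(g+1)-2(6g+18)+(g-1)=2g-24.\qedhere$$
\end{proof}

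\begin{proof}[Proof of Theorem \ref{main} for $g\leq 11$]
The space $\cS_2^-$ is dominated by $\cM_{0,6}$, so let $3\leq g\leq 11$ and suppose that $\sbar_g^-$ is not uniruled. By \cite{BDPP}, the canonical class of a desingularization is then pseudo-effective, hence so is $K_{\sbar_g^-}$. As $\lambda$ is big, there is an effective $\mathbb Q$-divisor $M$ of class $K_{\sbar_g^-}+\frac{1}{g+1}\lambda$. The pencils of Corollary \ref{neg} satisfy $P\cdot M\leq 2g-23<0$. For $g\neq 10$ their union is dense by \ref{k3}(c), which is a contradiction.

For $g=10$, let $m$ be the largest number such that the divisor $M':=M-m\,\pi^*\kk$ is effective. Some component of $\pi^*\kk$ is not contained in $M'$. This component maps onto $\kk$, and Proposition \ref{pencil} applies to all odd theta-characteristics of $C$, so one of our pencils $P$ is not contained in $M'$. Since $P\cdot\pi^*\kk=7\cdot 11-78=-1$, we find
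$$0\leq P\cdot M'\leq m-3.$$
Then the $\lambda$-coefficient of $\pi_*M'$ is $\deg(\pi)\cdot(13+\frac{1}{11}-7m)<0$, contrary to \ref{bd}.
\end{proof}

\section{The divisor of non-reduced theta-characteristics}

In this section we prove Theorem \ref{zeta}, using the notation of \ref{univ}. A general odd theta-characteristic has a unique effective divisor, and this divisor is reduced. Indeed, $\cS_g^-$ is irreducible, and the sum of $g-1$ distinct Weierstrass points on a hyperelliptic curve is an example.

\begin{proposition}\label{open}
The class $\zeta_g$ is effective on $\mathbf S$.
\end{proposition}

\begin{proof}
The bundle $\omega_f\otimes\eta^{-1}=\eta(E)$ has degree $-1$ on exceptional components. Hence relative duality gives
$$(R^1f_*\eta)^{\vee}=f_*(\eta(E))=f_*\eta.$$
This sheaf is reflexive of rank one, so it is a line bundle. If $\ell$ is its class, then $c_1(R^1f_*\eta)=-\ell+T$, where $T\geq 0$ is the divisor associated with the torsion of $R^1f_*\eta$. Since $c_1(\eta)=\frac12(\omega-E)$, Grothendieck--Riemann--Roch and (\ref{push}) yield
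\begin{equation}\label{grr}
2\ell-T=\lambda+\frac12f_*\bigl(c_1(\eta)^2-c_1(\eta)\cdot\omega\bigr)=\lambda+\frac18f_*(E^2-\omega^2)=-\frac{\lambda}{2}+\frac{\alpha_0}{8}.
\end{equation}

Let $\cD\subset\cC$ be the zero divisor of $f^*f_*\eta\rightarrow\eta$. Its class is $c_1(\eta)-f^*\ell$. A local generator of $f_*\eta$ cannot vanish on all fibres over a divisor of $\mathbf S$, since it could then be divided by the equation of that divisor. On a general fibre $C\cup\PP^1$ over $B_0$, a non-zero section of $\eta$ restricts to a generator of $H^0(C,\eta_{|C})$. This generator does not vanish at the two general points of attachment, so the section has finitely many zeros. All fibres away from $B_0$ are integral. Thus $\cD\rightarrow\mathbf S$ is finite outside a closed subset of $\mathbf S$ of codimension at least $2$, which we discard.

Differentiating a local equation of $\cD$ along the fibres defines a section of $\omega_f(\cD)_{|\cD}$. It is non-zero on every component of $\cD$, because the general fibre of $\cD\rightarrow \mathbf S$ is reduced. Therefore the following class is effective:
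\begin{align*}
f_*\bigl(\cD\cdot(\cD+\omega)\bigr)&=\frac34f_*(\omega^2)+\frac14f_*(E^2)-4(g-1)\ell\\
&=9\lambda-\frac34\alpha_0-2\beta_0-4(g-1)\ell.
\end{align*}
By (\ref{grr}) it equals $\zeta_g-2(g-1)T$, so $\zeta_g$ is effective as well.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{zeta}]
Let $Z\subset \sbar_g^-$ be the closure of a divisor given by Proposition \ref{open}. Then $Z\equiv\zeta_g-\sum c_jY_j$, where the $Y_j$ are the boundary components lying over $\Delta_1,\ldots,\Delta_{[g/2]}$. Take a general point of $Y_j$, lying over $\Delta_i$, and move the point of attachment along the component of genus $g-i\geq 2$, keeping both theta-characteristics fixed. This gives a complete curve $\Gamma\not\subset Z$ that meets no other boundary component and satisfies $\Gamma\cdot\lambda=0$ and $\Gamma\cdot\delta_i=2-2(g-i)<0$. From $\Gamma\cdot Z\geq 0$ we get $c_j\geq 0$. Hence $\zeta_g\equiv Z+\sum c_jY_j$ is effective.
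\end{proof}

\section{Pencils of quadrics and a divisor on $\mm_{12}$}

In this section we prove Theorem \ref{twelve}. All curves called $C$ are integral and Gorenstein of arithmetic genus $12$. The duality $A\mapsto L=\mathcal Hom(A,\omega_C)$ exchanges torsion-free sheaves of rank one and degrees $7$ and $15$, and $h^0(L)=h^0(A)+4$. We denote by $\cH$ the Hurwitz space of pairs $(C,L)$ such that $C$ is smooth and $A$ is a complete base point free $\mathfrak g^1_7$. It is classical that $\cH$ is irreducible of dimension $33$, see \cite[Chapter XXI]{ACG}.

\subsection{The discriminant.}
Let $p:\cC\rightarrow Y$ be a family of such curves. Let $\cL$ be a line bundle of relative degree $15$ such that $\E:=p_*\cL$ is locally free of rank $6$ and commutes with base change. Then $R^1p_*\cL^{\otimes 2}=0$, the bundle $\F:=p_*\cL^{\otimes 2}$ has rank $19$, and we have the multiplication map $\phi:\Sym^2\E\rightarrow\F$. Since $\Sym^2\E$ has rank $21$ and determinant $(\det\E)^{7}$, we may view $\wedge^{19}\phi$ as a section of
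$$\wedge^2(\Sym^2\E)\otimes(\det\E)^{-7}\otimes\det\F.$$
Where $\phi$ is surjective, its value is a Pl\"ucker vector $q_1\wedge q_2$ of the pencil of quadrics $\mathrm{Ker}(\phi)$. Elsewhere it is zero.

The binary sextic $\det(t_1q_1+t_2q_2)$ has coefficients in $(\det \E)^2$. Its discriminant has degree $10$ in these coefficients, so it takes values in $(\det\E)^{20}$ and has degree $60$ in $(q_1,q_2)$. Being $SL_2$-invariant, it is a form of degree $30$ in $q_1\wedge q_2$. Evaluating this form on $\wedge^{19}\phi$, we obtain a section
$$\disc\in H^0(Y,\cN),\qquad \cN:=(\det\F)^{30}\otimes(\det\E)^{-190}.$$
It is non-zero precisely where $\mathrm{Ker}(\phi)$ is a pencil whose base scheme is a smooth threefold \cite[Proposition 2.1]{R}. The pair $(\cN,\disc)$ commutes with base change. It is unchanged when $\cL$ is twisted by a line bundle from $Y$, because $30\cdot 38=190\cdot 6$. Hence it is also defined when $\cL$ exists only \'etale locally on $Y$. The class of $\cN$ is the one found in \cite{FR}; that it can be obtained by counting weights was observed in \cite{T}.

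\begin{proposition}\label{nonzero}
The section $\disc$ is not identically zero on $\cH$.
\end{proposition}

\begin{proof}
Every even lattice of signature $(1,1)$ is the Picard lattice of a projective $K3$ surface \cite[Corollary 2.9]{Mo}. Take such a surface $S$ with
$$\Pic(S)=\mathbb ZH\oplus\mathbb ZJ,\qquad H^2=8,\quad H\cdot J=7,\quad J^2=0.$$
(Elliptic $K3$ surfaces of this kind are used in \cite{FR} for a different divisor, in odd genus.) The form $(aH+bJ)^2=2a(4a+7b)$ does not represent $-2$. So we may assume that $H$ is ample and that $|J|$ is an elliptic pencil. The isotropic classes are the multiples of $J$ and of $7H-4J$, which have degrees $7$ and $28$. Thus $H$ is primitive, and $S$ contains no $(-2)$-curve and no elliptic curve of degree at most $3$. By Saint-Donat \cite{SD}, the system $|H|$ then embeds $S$ in $\PP^5$ as a complete intersection of three quadrics.

A smooth curve $C\in|H+J|$ has genus $12$ and degree $15$. The bundle $L:=\OO_C(H)$ is residual to the base point free bundle $\OO_C(J)$. Since $H^1(S,\OO_S(-J))=0$, we have $H^0(S,\OO_S(H))\cong H^0(C,L)$, so $(C,L)\in\cH$. The class $2H-C=H-J$ has degree $1$ and square $-6$, so it is not effective. Hence the space $I_2(C)$ of quadrics through $C$ is the three-dimensional space defining $S$. Fix a general two-dimensional subspace $Q\subset I_2(C)$. Its base scheme is smooth away from $S$ by Bertini's theorem, and along $S$ because $S$ is a smooth complete intersection.

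Consider the triples $(C',L',Q')$, where $(C',L')\in\cH$ and $Q'\subset I_2(C')$ has dimension two. They form the zero locus of a section of a bundle of rank $2\cdot 19=38$ on the Grassmann bundle $G(2,\Sym^2\E)$, whose fibres over $\cH$ have dimension $38$. So the space of triples has dimension at least $33$ at $(C,L,Q)$.

For triples near this one, $L'$ is very ample, $\dim I_2(C')\leq 3$, and $Q'$ has smooth base scheme. If $\dim I_2(C')=3$, these quadrics define a smooth $K3$ surface $S'\supset C'$ of degree $8$. Its Picard number is at least $2$, since $8\cdot 22\neq 15^2$. Such surfaces form countably many families of dimension at most $18$. Moreover $\dim|\OO_{S'}(C')|=12$, and $Q'$ varies in a $\PP^2$. These triples therefore depend on at most
$$18+12+2=32$$
parameters. Consequently some nearby triple has $I_2(C')=Q'$, and then $\disc(C',L')\neq 0$.
\end{proof}

\subsection{Linear series on a $K3$ surface of genus $12$.}
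Now let $(X,H)$ be as in \ref{k3}, with $H^2=22$. The next statement goes back to Lazarsfeld \cite{La} and Mukai \cite{M1}, and Voisin \cite{V} used the bundle $E$ below to study multiplication maps on $K3$ sections. We include the proof because we need singular curves as well.

\begin{proposition}\label{lm}
There is a rank two bundle $E$ on $X$ with $\det E=\OO_X(H)$ and $h^0(E)=\chi(E)=8$, such that the following hold for $\GG:=G(2,H^0(E))$.
\begin{enumerate}
\item Each $W\in\GG$ gives an exact sequence
$$0\longrightarrow W\otimes\OO_X\longrightarrow E\longrightarrow L_W\longrightarrow 0,$$
where $L_W$ is a torsion-free sheaf of rank one and degree $15$ on a curve $C_W\in|H|$, with $h^0(L_W)=6$.
\item Every torsion-free sheaf $L$ of rank one and degree $15$ on a curve in $|H|$ with $h^0(L)\geq 6$ arises in this way.
\item The morphism $\gamma:\GG\rightarrow|H|$ given by $W\mapsto C_W$ is finite.
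\item The open set $\GG^{\circ}\subset \GG$ where $L_W$ is invertible has complement of codimension at least $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ be a torsion-free sheaf of rank one and degree $e$ on $C\in|H|$, generated by a two-dimensional space $V\subset H^0(A)$. The kernel $F$ of $V\otimes\OO_X\rightarrow A$ is locally free, with $c_1(F)=-H$, $c_2(F)=e$ and $H^0(F)=0$. As $\Pic(X)=\mathbb ZH$, it is slope stable. Hence $30-4e=\chi(F,F)\leq 2$, that is, $e\geq 7$. Passing to subsheaves, we see that a rank one torsion-free sheaf of degree at most $6$ has $h^0\leq 1$. We also see that one of degree $7$ with $h^0\geq 2$ has $h^0=2$ and is globally generated.

Sheaves with $e=7$ exist on every smooth $C\in |H|$, by the Brill--Noether existence theorem. Any two of the resulting bundles $F,F'$ satisfy $\chi(F,F')=2$. By Serre duality there is a non-zero map between them in one direction, and it is an isomorphism by stability. So $E:=F^{\vee}$ does not depend on $(C,A)$. Dualizing the sequence defining $F$, we get
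$$0\longrightarrow V^{\vee}\otimes\OO_X\longrightarrow E\longrightarrow \mathcal Hom(A,\omega_C)\longrightarrow 0.$$
This proves (2) and gives $h^0(E)=\chi(E)=8$.

A rank one subsheaf of $E$ with two independent sections would destabilize $E$. Thus $W\otimes\OO_X\rightarrow E$ is injective for every $W\in\GG$. Its determinant defines an integral curve $C_W$. Its cokernel is pure of rank one on $C_W$, with $\chi=4$ and $h^0=6$. This proves (1). By construction $\gamma^*\OO(1)$ is the Pl\"ucker bundle, which gives (3).

If $C$ is smooth, then $\omega_C\otimes A^{-1}$ has no base point. Otherwise $C$ would carry a $\mathfrak g^2_8$, which would be very ample since $C$ has no $\mathfrak g^1_6$; but a smooth plane octic has genus $21$. As $H^1(\OO_X)=0$, it follows that $E$ is globally generated. Now $L_W$ fails to be invertible at $x$ exactly when $W$ lies in the six-dimensional space $H^0(E\otimes\I_x)$. As $x$ varies, such $W$ depend on at most $2+8$ parameters, whereas $\dim\GG=12$. This proves (4).
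\end{proof}

\begin{proposition}\label{degree}
For the family $\{(C_W,L_W)\}$ over $\GG^{\circ}$ one has $c_1(\cN)=-10h$, where $h$ is the Pl\"ucker class.
\end{proposition}

\begin{proof}
Let $\cW$ be the tautological subbundle, so that $c_1(\cW)=-h$. Omitting pull-backs, we have two exact sequences on $X\times\GG^{\circ}$:
$$0\rightarrow\cW\rightarrow E\rightarrow\cL\rightarrow 0,\qquad
0\rightarrow\wedge^2\cW\rightarrow\cW\otimes E\rightarrow\Sym^2E\rightarrow\cL^{\otimes 2}\rightarrow 0.$$
The second is the symmetric square of the first. It is exact because $\cW\rightarrow E$ is locally a diagonal matrix whose entries are $1$ and an equation of the universal curve. We push both sequences forward to $\GG^{\circ}$. The first gives $\E=(H^0(E)\otimes\OO)/\cW$, so $c_1(\E)=h$. The second gives
$$c_1(\F)=\bigl(\chi(E)-\chi(\OO_X)\bigr)h=6h.$$
Thus $c_1(\cN)=(30\cdot 6-190)h=-10h$.
\end{proof}

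\begin{proof}[End of the proof of Theorem \ref{twelve}]
Consider the pairs $(C,L)$, where $C$ is an irreducible stable curve of genus $12$ and $L$ is torsion-free of rank one and degree $15$ with $h^0(L)\geq 6$. They form a closed subset of the relative compactified Jacobian, which is proper over the stack of irreducible stable curves \cite{AK}. Hence there is an open substack $\mathbf U$ consisting of the curves that carry only finitely many such $L$, all of them invertible with $h^0(L)=6$. By Proposition \ref{lm} and \ref{k3}(a), a general line $R\subset|H|$ satisfies $\gamma^{-1}(R)\subset\GG^{\circ}$ and maps entirely into $\mathbf U$.

Let $\sigma:\mathfrak G\rightarrow\mathbf U$ be the space of these pairs over $\mathbf U$, with its usual determinantal structure. It has expected codimension $12$ in the smooth relative Picard variety, and $\sigma$ is finite. So $\mathfrak G$ is Cohen--Macaulay of pure dimension $33$, and $\sigma$ is flat. In particular every component of $\mathfrak G$ dominates $\mathbf U$. A general curve of genus $12$ has no $\mathfrak g^1_6$, so $\mathfrak G\cap\cH$ is dense in $\mathfrak G$. By Proposition \ref{nonzero} and the irreducibility of $\cH$, the section $\disc$ defines an effective Cartier divisor on $\mathfrak G$. Let $D$ be its push-forward to $\mathbf U$.

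Since $\sigma$ is finite and flat, $R\cdot D$ is the degree of $\cN$ on the complete curve $R\times_{\mathbf U}\mathfrak G$. By Proposition \ref{lm}, the natural map $\gamma^{-1}(R)\rightarrow R\times_{\mathbf U}\mathfrak G$ is finite and surjective. By Proposition \ref{degree}, the bundle $\cN$ therefore has negative degree on every component of $R\times_{\mathbf U}\mathfrak G$. Thus $R\cdot D<0$.

Let $\overline D\equiv a\lambda-\sum_{i=0}^6b_i\delta_i$ be the closure in $\mm_{12}$ of the restriction of $D$ to smooth curves. On $\mathbf U$, the difference $D-\overline D$ is a non-negative multiple of $\Delta_0$. Using \ref{k3}(a), we find
$$13a-90b_0=R\cdot\overline D\leq R\cdot D<0.$$
Since $a\geq 0$ by \ref{bd}, we get $b_0>0$ and $s:=a/b_0<\frac{90}{13}<7$. Finally, by \cite[Theorem 1.1]{FP}, the closure of any effective divisor on $\cM_{12}$ satisfies
$$b_1\geq 12b_0-a\qquad\text{and}\qquad b_i\geq(6i+18)b_0-(i+1)a\quad\text{for }2\leq i\leq 6.$$
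In our case this gives $b_i\geq 5b_0$ for all $i\geq 1$. Hence $s\lambda-\delta_0-3\delta'$ is effective. This proves Theorem \ref{twelve}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
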